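\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial_\alpha}
\newcommand{\Dh}{|D|^{1/2}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title[Water waves with escaping vortex dipoles]{Global regularity for 2D gravity water waves with escaping vortex dipoles}
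\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two-dimensional deep gravity water waves above finitely many point-vortex dipoles. We prove that small localized surface data give a global solution whenever the dipoles would escape from a rigid lid. No separate condition is placed on the strength of the vortices. The solution has uniformly bounded top-order Sobolev norms, its wave part decays like $t^{-1/2}$, and the vortices follow the rigid-lid motion for all time. For one horizontal pair of unit width at depth $H_0\ge1$, this covers all strengths $0<\lambda\le cH_0^{3/2}$, and the exponent is sharp. The result extends a theorem of L.~Su, Q.~Su and S.~Wang, which treats one deep, weak pair whose strength is tied to the size of the wave.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let an ideal fluid fill a planar region $\Omega(t)$ of infinite depth below a free surface $\Sigma(t)$. With unit gravity and no surface tension, its velocity $\mathbf v$ and pressure $\mathbf P$ satisfy
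\begin{equation}\label{euler}
\mathbf v_t+\mathbf v\cdot\nabla\mathbf v=-\nabla\mathbf P-(0,1),\quad \operatorname{div}\mathbf v=0\ \text{ in }\Omega(t),\qquad \mathbf P=0\ \text{ on }\Sigma(t),
\end{equation}
and $\Sigma(t)$ moves with the fluid.

For irrotational flow, Wu proved local well-posedness in Sobolev spaces \cite{Wu97}. She later found a cubic form of the equations and used it to prove almost global existence \cite{Wu09}. Global solutions with small localized data were constructed by Ionescu and Pusateri \cite{IP} and by Alazard and Delort \cite{AD}. Shorter proofs under weaker hypotheses are due to Ifrim and Tataru \cite{IT} and to Ai, Ifrim and Tataru \cite{AIT}. For uniform bounds on the highest norm, see Deng, Ionescu and Pusateri \cite{DIP} and Su and Wang \cite{SW}; the latter make no low-frequency assumption on the velocity potential. Vorticity does not disperse, and there is no comparable theory for general rotational flows.

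\subsection{Water waves with point vortices}
Suppose that $\operatorname{curl}\mathbf v=\sum_j\lambda_j\delta_{z_j(t)}$. In complex notation, $\bar{\mathbf v}=F+Q$, where $F$ is holomorphic in $\Omega(t)$ with $L^2$ trace, and
\begin{equation}\label{ode}
Q(z,t)=\sum_j\frac{\lambda_j}{2\pi i(z-z_j)},\qquad
\dot{\bar z}_j=F(z_j,t)+\sum_{m\ne j}\frac{\lambda_m}{2\pi i(z_j-z_m)}.
\end{equation}
Let $\zeta(\al,t)$ parametrize $\Sigma(t)$, and put $v=\mathbf v\circ\zeta$ and $q=Q\circ\zeta$. The boundary conditions become
\begin{equation}\label{ww}
D_t\zeta=v,\qquad D_tv=iA\zeta_\al-i,\qquad D_t=\partial_t+b\pa,
\end{equation}
with $b$ and $A$ real. The Taylor sign condition is $\inf A>0$.

Q.~Su \cite{Su20} proved local well-posedness under this condition and showed that the condition can fail; see also \cite{Su23}. He also obtained a lifespan $\ep^{-2}$ for a symmetric descending pair.

The only global result we know is that of L.~Su, Q.~Su and S.~Wang \cite{SSW}. They take one pair of strengths $\pm\lambda$ and unit width at depth $H_0$, and surface data of size $\ep$ with $s\ge10$ derivatives. They prove global existence when
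\begin{equation}\label{old}
\lambda\le\lambda_0,\qquad H_0\ge c_s^{-2},\qquad c_s^{-1}\ep H_0^{-1/4}\le\lambda\le c_s\ep H_0^{1/2},
\end{equation}
with $\lambda_0$ and $c_s$ small. We remove all of \eqref{old} and allow any number of pairs.

\subsection{Main theorem}
Consider $2n$ vortices grouped in pairs, and write $j'$ for the partner of $j$. Let
\[
\lambda_j=\lambda\Gamma_j,\qquad \lambda>0,\qquad \Gamma_{j'}=-\Gamma_j,\qquad K^{-1}\le|\Gamma_j|\le K.
\]
Below a rigid lid $\Im z=0$, and in the time $\tau=\lambda t$, they would move according to
\begin{equation}\label{lid}
\frac{dp_j}{d\tau}=\mathcal X_j(\mathbf p),\qquad
\overline{\mathcal X_j(\mathbf p)}=\sum_{m\ne j}\frac{\Gamma_m}{2\pi i(p_j-p_m)}-\sum_m\frac{\Gamma_m}{2\pi i(p_j-\bar p_m)}.
\end{equation}

\begin{defn}
Let $K,L\ge1$. A configuration is \emph{$(K,L)$-escaping} if the solution $\mathbf p=\mathbf p^*(\tau)$ of \eqref{lid} starting from it satisfies, for all $\tau\ge0$ and $m\ne j,j'$,
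\begin{equation}\label{esc}
K^{-1}\le|p_j-p_{j'}|\le K,\qquad |p_j|\le K(L+\tau),\qquad \min\{-\Im p_j,\,|p_j-p_m|\}\ge\frac{L+\tau}K.
\end{equation}
\end{defn}

The initial surface is given in any parametrization $z_0(\al)$, and we put the origin at $z_0(0)$. The initial velocity $v_0$ is such that $\bar v_0-Q\circ z_0$ is the trace of a holomorphic function in $\Omega(0)$. The conclusions are stated for the parametrization $\zeta$ given by the conformal map from the upper half-plane onto the region \emph{above} $\Sigma(t)$.

\begin{thm}[Main theorem]\label{main}
Let $s\ge4$ be an integer. There are $\ep_0,C>0$, depending only on $s,n,K$, such that the following holds for all $\lambda>0$ and $L\ge1$. Suppose that $(z_j(0))$ is $(K,L)$-escaping and
\begin{equation}\label{data}
\|v_0\|_{H^{s+1/2}}+\|z_0-\al\|_{\dot H^{1/2}\cap\dot H^{s+1}}+\|\al\pa v_0\|_{H^{s-5/2}}+\|\al\pa^2z_0\|_{H^{s-3}}\le\ep\le\ep_0 .
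\end{equation}
Then \eqref{ode}--\eqref{ww} has a unique solution for all $t\ge0$, and $A\ge\frac12$. With $d=L+\lambda t$,
\begin{gather}
\|v\|_{H^{s+1/2}}+\|\zeta-\al\|_{\dot H^{1/2}\cap\dot H^{s+1}}\le C\ep,\qquad \|D_tv\|_{H^s}\le C\ep(1+\lambda/d),\label{c1}\\
\|\zeta_\al-1\|_{W^{s-2,\infty}}+\|D_tv\|_{W^{s-2,\infty}}+\|\pa(v-q-\bar q)\|_{W^{s-3,\infty}}\le C\ep\jb t^{-1/2}.\label{c2}
\end{gather}
The vortices satisfy $\operatorname{dist}(z_j(t),\Sigma(t))\ge d/C$ and
\begin{equation}\label{c3}
|z_j(t)-\zeta(0,t)-p_j^*(\lambda t)|\le C\ep d,\qquad |(z_j-z_{j'})(t)-(p_j^*-p_{j'}^*)(\lambda t)|\le C\ep .
\end{equation}
Finally, $\dot z_j$ and $\dot z_{j'}$ converge to a common limit as $t\to\infty$.
\end{thm}

For one pair the escape condition is explicit. The two-vortex problem in a half-plane is classical; see \cite{KW,DGK} for recent accounts.

\begin{cor}\label{pair}
Let $n=1$, $\Gamma_1=1$ and $z_j(0)=x_j-ih_j$ with $h_j>0$. The pair is escaping for some $K,L$ if and only if
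\begin{equation}\label{crit}
x_1>x_2\qquad\text{and}\qquad (h_1-h_2)^2\Big(\frac1{|z_1(0)-z_2(0)|^2}+\frac1{4h_1h_2}\Big)<1.
\end{equation}
If $h_1=h_2=H_0\ge h>0$, $x_1-x_2=1$ and $|x_1|\le1+H_0$, then Theorem \ref{main} applies with $L=1+H_0$, and its constants depend only on $s$ and $h$.
\end{cor}

The escape condition is also necessary for retreat with uniform constants.

\begin{prop}\label{converse}
Fix $\Gamma_j$, $z_j(0)$, $K$ and $L$. Suppose that for arbitrarily small $\ep$ there is a global solution, with some $\lambda>0$ and data as in \eqref{data}, for which the points $z_j(t)-\zeta(0,t)$ satisfy \eqref{esc} with $\tau=\lambda t$. Then $(z_j(0))$ is $(K,L)$-escaping.
\end{prop}

\begin{rem}[The range of $\lambda$]
Take $z_0=\al$, $\bar v_0=Q$ and $z_{1,2}(0)=\pm\frac12-iH_0$ with $H_0\ge1$. The left side of \eqref{data} is comparable to $\lambda H_0^{-3/2}$, so every strength $0<\lambda\le cH_0^{3/2}$ occurs. For the same data, formula \eqref{a} below gives
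\[
A(H_0,0)=1-(1+o(1))\frac{\lambda^2}{4\pi^2H_0^3}\qquad(H_0\to\infty).
\]
So the Taylor sign condition fails initially once $\lambda\ge7H_0^{3/2}$ and $H_0$ is large.
\end{rem}

\begin{rem}[The term $q+\bar q$]
To leading order, $q+\bar q$ is the flow along a rigid lid. Its contribution to the last norm in \eqref{c2} is $O(\lambda d^{-3})$, so it may be dropped if $\lambda\le\ep^2L^5$. It cannot be dropped in general. For one pair with $L$ fixed and $\lambda\approx\ep$, it has size $\ep$ at time $t=1/\lambda$. In this regime the bound for $\pa z_t$ in \cite[Theorem 1.1]{SSW} needs the same correction.
\end{rem}

\begin{rem}[Scope]
Take $n$ pairs whose free translation velocities $c_1,\dots,c_n$ are distinct and have negative imaginary parts, and center them at $Lc_1,\dots,Lc_n$. They are escaping for large $L$, since all other interactions are $O((L+\tau)^{-2})$. We do not treat vortices that stay at bounded depth, or distributed vorticity.
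\end{rem}

\subsection{Difficulties and main new ideas}
We use Wu's good unknown \cite{Wu09}, as adapted to vortices in \cite{Su20}. From \cite{SSW} we take two observations: the forcing is $D_tq$ rather than $q$, and its scaling derivative should be estimated by extending the scaling field into the fluid. The null identity \eqref{nullid} belongs to the circle of identities in \cite{Wu09,SW,SSW}. We do not use any estimate from \cite{SW,SSW}. The new ingredients are the following.

\smallskip\noindent\emph{1. Weak vortices.} When $\lambda\ll\ep$, the wave moves the vortices faster than they move each other, and our bounds on its velocity are not integrable in time. We remove this motion by writing $z_j=p_j+\xi(\bar p_j)$, where $\xi=\zeta-\al$. This is the form of the particle map of Gerstner's wave. The labels $p_j$ solve the rigid-lid system up to errors that are harmless uniformly in $\lambda$.

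\smallskip\noindent\emph{2. Strong vortices.} For $\lambda\approx\ep L^{3/2}$ the acceleration need not be small in $L^2$, which rules out energies with two time derivatives. With the conformal map from above, $b$ and $A$ are smooth enough for the first-order system to close by itself.

\smallskip\noindent\emph{3. The wave action.} We show that the modulus of the Fourier transform of the wave is almost conserved in a weak sense. This gives both the sharp decay and, together with a high-frequency energy estimate, the uniform top-order bound. It replaces the asymptotic equations of \cite{IP,IT}.

\subsection{Outline of the paper}
Section \ref{s2} derives the equations. Section \ref{s3} sets up the bootstrap and deduces the results above from it. Section \ref{s4} estimates the vortex field, the coefficients and the trajectories. Sections \ref{s5} and \ref{s6} prove the energy and decay estimates. The multilinear estimates are proved in Appendix \ref{app}.

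\subsection{Notations}
Implicit constants depend only on $s,n,K$. Set
\[
k=s+\tfrac12,\qquad l=k-3\ge\tfrac32,\qquad r=l+\tfrac98 .
\]
The frequency variable is $\omega$, and $P,\bar P$ project to positive and negative frequencies. For $M\in2^{\mathbb Z}$, $f_M$ is the Littlewood--Paley piece of $f$ on $M/2\le|\omega|\le2M$. Put
\[
\|f\|_{X^\rho}=\sup_M\jb M^\rho\|f_M\|_\infty,\qquad \|f\|_{C^\rho}=\|f\|_\infty+\|f\|_{X^\rho},\qquad \|f\|_Y=\sum_M\jb M^l\|f_M\|_\infty,
\]
and $X=X^r$. We pass from $X^\rho$ to $C^\rho$, and from $X^{r-1}$ to $Y$, by Bernstein's inequality in the form
\begin{equation}\label{log}
\sum_{M\le1}\|f_M\|_\infty\lesssim\log(2+t)\|f\|_{X^0}+\jb t^{-2}\|f\|_2 .
\end{equation}
We write $S=\frac t2\partial_t+\al\pa$ and $\delta_hf=f(\al+h)-f(\al)$. For $\mathbf c\in\mathbb C^{2n}$, let
\[
|\mathbf c|_d=d^{-1}\max_j|c_j|+\max_j|c_j-c_{j'}|.
\]

\section{Preliminaries and formulation}\label{s2}

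\subsection{Local theory and conformal coordinates}\label{local}
We use the following result \cite[Theorem 2 of the arXiv version]{Su20}, in which $z$ is the Lagrangian parametrization and $s\ge4$. Suppose that initially the curve is chord-arc, the Taylor sign condition holds, and $(\Dh(z-\al),z_t,z_{tt})\in H^s\times H^{s+1/2}\times H^s$. Then there is a unique solution, continuous in time with values in this space. It continues as long as $\|(z_t,z_{tt})\|_{H^s}$ and the chord-arc constants stay bounded, while the Taylor coefficient and the distances from each vortex to the others and to $\Sigma(t)$ stay away from zero.

We parametrize so that $\xi=\zeta-\al$ satisfies $\bar P\xi_\al=0$. Thus $\xi$ extends holomorphically to the upper half-plane.

\begin{lemma}\label{gauge}
There is such a parametrization $\zeta(\cdot,0)=z_0\circ\mathsf h$ with $\mathsf h(0)=0$. In it, \eqref{data} holds with $C\ep$ in place of $\ep$.
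\end{lemma}
\begin{proof}
The condition $\bar P\log\zeta_\al=0$ reads $\log\mathsf h_\al=-2\Re\bar P[(\log z_0')\circ\mathsf h]$. Regard the right side as a map of $f=\log\mathsf h_\al$ on the set $\|f\|_{H^s}+\|\al f_\al\|_{H^{s-3}}\le C\ep$. It preserves this set, because $\al\pa$ commutes with $\bar P$ and $\mathsf h/\al=\int_0^1\mathsf h_\al(\tau\al)d\tau$ is close to $1$ in $W^{s-1,\infty}$. It is weakly continuous, so it has a fixed point by the Schauder--Tychonoff theorem. Composition with $\mathsf h$ is bounded in the norms of \eqref{data}. In particular $\Im\xi=\Im z_0\circ\mathsf h$ is $O(\ep)$ in $\dot H^{1/2}$, and so is its conjugate function $\Re\xi$.
\end{proof}

For $t>0$ we use the Riemann map of the region above $\Sigma(t)$. This is the change of variables of \cite{Wu97,Su20}, applied on the other side of the curve. It is unique up to a real translation of $\al$, which we fix by requiring $b\in L^2$. Since $\arg z_\al=\arg(1-iz_{tt})\in H^s$, the local solution has $(\Dh\xi,v)\in C_tH^k$. One returns to Lagrangian coordinates by the flow of $b$.

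\subsection{Commutator identities and basic unknowns}
Let
\[
\cC f=\frac f2+\frac1{2\pi i}\,\mathrm{p.v.}\!\int\frac{f(\beta)\zeta_\beta(\beta)}{\zeta(\beta)-\zeta(\al)}\,d\beta .
\]
This operator projects onto the positive-frequency functions and annihilates $F\circ\zeta$. Hence $\cC\bar v=q$. Integration by parts gives $\cC=P+\cK$, where $\cK$ is the first of the operators
\[
\cK f=-\frac1{2\pi i}\int\log\Big(1+\frac{\delta_h\xi}h\Big)f_\al(\al+h)\,dh,\qquad
\cB(g,f)=-\frac1{2\pi i}\int\frac{\delta_hg}{\delta_h\zeta}f_\al(\al+h)\,dh .
\]
The standard commutator identities \cite{Wu09} are $[D_t,\cC]f=\cB(v,f)$ and $[A\pa,\cC]f=\cB(A\zeta_\al,f)$. By \eqref{ww} they imply
\begin{equation}\label{comm}
[D_t^2-iA\pa,\cC]f=2\cB(v,D_tf)+\frac1{2\pi i}\int\Big(\frac{\delta_hv}{\delta_h\zeta}\Big)^2f_\al(\al+h)\,dh .
\end{equation}
Define
\[
\theta=\cC(\xi-\bar\xi)=\xi-\cK\bar\xi,\qquad \sigma=D_t\theta,\qquad \psi=P\sigma,\qquad w=v-q-\bar q,\qquad a=A-1 .
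\]
We use three versions of the wave variable, which agree to first order:
\[
u=(\Dh\xi,w),\qquad U=(\Dh\theta,\sigma),\qquad V=PU=(\Dh\theta,\psi).
\]

\begin{prop}\label{formulas}
We have
\begin{gather}
\bar Pw=-\overline{\cK\bar v},\qquad \sigma=w+\overline{\cK\bar v}+\cK v+\cB(v,\xi-\bar\xi),\label{sig}\\
b=2\Re\big(q-\cK\bar v-P(b\bar\xi_\al)\big),\label{b}\\
(I+\cM)a=a_0:=2\Re\big(iD_tq-i\cB(v,\bar v)-\cK\bar\xi_\al\big),\label{a}
\end{gather}
where $\cM a=2\Re(P(a\bar\xi_\al)+\cK(a\bar\zeta_\al))$. Moreover,
\begin{gather}
D_t\theta=\sigma,\qquad D_t\sigma=-A|D|\theta+G,\label{sys}\\
G=-2D_tq-\frac1{2\pi i}\int\bigg[\frac{(\delta_hv)^2}{(\delta_h\zeta)^2}-\frac{(\delta_h(v-\bar q))^2}{(\delta_h\bar\zeta)^2}\bigg]\bar\zeta_\al(\al+h)\,dh .\label{G}
\end{gather}
\end{prop}
\begin{proof}
From $\cC\bar v=q$ we get $P\bar v=q-\cK\bar v$. Together with $\sigma=\cC(v-\bar v)+\cB(v,\xi-\bar\xi)$, this gives \eqref{sig}. Applying $P$ to $\bar\xi_t+b\bar\zeta_\al=\bar v$ gives \eqref{b}. Next, $\cC D_t\bar v=D_tq-\cB(v,\bar v)$ and $D_t\bar v=-i(\bar\xi_\al+a\bar\zeta_\al)$, which gives \eqref{a}.

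By \eqref{ww}, $(D_t^2-iA\pa)(\zeta-\bar\zeta)=-2D_t\bar v$. Hence \eqref{comm} yields
\[
(D_t^2-iA\pa)\theta=-2D_tq+2\cB(v,v)+\frac1{2\pi i}\int\Big(\frac{\delta_hv}{\delta_h\zeta}\Big)^2(\zeta_\al-\bar\zeta_\al)(\al+h)\,dh .
\]
After an integration by parts, $2\cB(v,v)$ cancels the term with $\zeta_\al$. The second fraction in \eqref{G} contributes zero by Cauchy's theorem, since $v-\bar q=\overline{F\circ\zeta}$. Finally $i\theta_\al=-|D|\theta$.
\end{proof}

\subsection{The leading terms}
Write \eqref{sys} as $U_t=\cL U+\mathcal N$, where
\[
\cL(U_1,U_2)=(\Dh U_2,-\Dh U_1),\qquad \mathcal N=\big(-\Dh(b\theta_\al),\ G-b\sigma_\al-a|D|\theta\big).
\]
On expressions in $V$, a dot denotes the derivative along the linear flow. Thus $\dot\theta=\psi$ and $\dot\psi=i\theta_\al$.

Set $q=0$, and evaluate the lowest-order terms of \eqref{b}, \eqref{a} and \eqref{G} at $(\xi,v)=(\theta,\psi)$. To lowest order $\cK f=[\xi,P]f_\al$ and $\cB(g,f)=[g,P]f_\al$. With $Z=P(\theta\bar\psi_\al)$ we obtain
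\[
b_2=2\Re Z,\qquad a_2=2\Re P(\theta\bar\theta_{\al\al}+i\psi\bar\psi_\al)=2\Re(i\dot Z),\qquad
G_3=\frac1{\pi i}\int\frac{(\delta_h\psi)^2\,\delta_h(\theta-\bar\theta)}{h^3}\,dh .
\]
In $G_3$ the term with $\delta_h\theta$ vanishes, since its integrand is holomorphic in $h$. For the other term we use $h^{-1}\delta_he^{i\omega\al}=ie^{i\omega\al}\int_0^\omega e^{ixh}dx$. At frequencies $\omega_1,\omega_2,\omega_3>0$ of $\psi,\psi,\theta$, its symbol is $-2$ times the area of $\{(x,y)\in[0,\omega_1]\times[0,\omega_2]:x+y\le\omega_3\}$. This equals
\begin{equation}\label{symbol}
-\omega_3^2+(\omega_3-\omega_1)_+^2+(\omega_3-\omega_2)_+^2-(\omega_3-\omega_1-\omega_2)_+^2 .
\end{equation}
Therefore
\begin{equation}\label{G3}
G_3=\big(\psi\bar\theta_{\al\al}-2\pa^2\bar P(\psi\bar\theta)\big)\psi+\pa^2\bar P(\psi^2\bar\theta).
\end{equation}

\subsection{Analytic estimates away from the boundary}
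If $\|\xi_\al\|_\infty$ is small, $\Psi(p)=p+\xi(\bar p)$ is a bi-Lipschitz map from the lower half-plane onto $\Omega(t)$. We define the \emph{labels} $p_j(t)$ by $z_j=\Psi(p_j)$.

Let $f$ be bounded and holomorphic in $\Omega(t)$. Subtracting its Cauchy integrals at $\Psi(p)$ and at the exterior point $\zeta(\bar p)$ gives
\begin{equation}\label{kernel}
f(\Psi(p))=\int f(\zeta(\beta))\,\mathsf K(p,\beta)\,d\beta,\qquad
\mathsf K=\frac{|\Im p|}\pi\,\frac{\zeta_\beta(\beta)}{(\zeta(\beta)-\Psi(p))(\zeta(\beta)-\zeta(\bar p))}.
\end{equation}
On the convex set $\mathcal D=\{|p|\le4Kd,\ \Im p\le-d/(4K)\}$ we have
\begin{equation}\label{kernelbd}
|\mathsf K|+d|\nabla_p\mathsf K|\lesssim d(|\beta|+d)^{-2}.
\end{equation}
When $\xi$ is constant, $\mathsf K$ is the Poisson kernel $\mathsf K_0$. In general, $\mathsf K-\mathsf K_0$ satisfies \eqref{kernelbd} with the extra factor $\sup\{|\xi'(z)|:\Im z\ge0,\ |z|\le|\beta|+4Kd\}$.

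\section{Bootstrap assumptions}\label{s3}

The only information about $\lambda$ that we need is already contained in \eqref{data}.

\begin{lemma}
Under \eqref{data}, and \eqref{esc} at $\tau=0$, we have $\lambda L^{-3/2}\lesssim\ep$.
\end{lemma}
\begin{proof}
Let $g(z)=(z-iL)^{-2n}\prod_{j\ge2}(z-z_j(0))$. Then $|g(z_1(0))|\gtrsim L^{-2}$ and $\|g\|_{L^2(\Sigma(0))}\lesssim L^{-1/2}$. By the residue theorem, $\int_{\Sigma(0)}\bar{\mathbf v}g\,dz=-\lambda_1g(z_1(0))$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

The vortex terms are measured by
\[
\ell=\lambda/d,\qquad \mu=\lambda d^{-3/2},\qquad \mu_1=\mu\ell .
\]
Uniformly in $\lambda$ and $L$,
\begin{equation}\label{mu}
\mu\le\ell\le t^{-1},\qquad \mu\lesssim\ep,\qquad \int_0^\infty\mu\,dt\le2,\qquad \int_0^\infty\mu_1\,dt\lesssim\ep .
\end{equation}
Let $\gamma_0=\gamma_0(s)\le1/100$ be the exponent of Lemma \ref{null}. Put $\kappa=\gamma_0/4$, and then fix $\delta>0$ small in terms of $\kappa$ and $s$. Set
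\[
\ep_1=\ep^{9/10},\quad \Lambda=\jb{\ep^2t}^\delta,\quad \eta=\ep_1\jb t^{-1/2+\delta/8},\quad \varrho=\ep\jb t^{-3/4},\quad \nu=\ep\jb t^{-1-\kappa}.
\]
Here $\eta$ will bound the wave pointwise, $\varrho$ the quadratic terms, and $\nu$ the negligible ones. Since $\mu\lesssim\ep^{1/4}\jb t^{-3/4}$,
\begin{equation}\label{rules}
(\eta+\mu)^2\log(2+t)\lesssim\varrho\le\eta,\qquad \big(\mu\eta+(\eta+\mu)\varrho\big)\log(2+t)\lesssim\nu .
\end{equation}
We use \eqref{mu} and \eqref{rules} without further mention.

\subsection{Bootstrap assumptions}
Hypothesis \eqref{data} does not put the low frequencies of $Su$ in $L^2$, so we subtract a free wave. Let $\chi$ be a smooth cutoff, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and let
\[
\Xi=S\,e^{t\cL}\chi(D)\big(\Dh\xi(0),0\big).
\]
Then $\Xi_t=\cL\Xi$, the frequencies of $\Xi$ lie in $[-2,2]$, and $\|\Xi\|_{\dot H^{1/2}}\lesssim\ep$. Write
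\[
\mathsf e=\|u\|_{H^k},\qquad \mathsf y=\|Su-\Xi\|_{H^l}+\mathsf e+\ep .
\]
On an interval $[0,T_*]$ we assume:
\begin{itemize}
\item[(B1)] $\mathsf e\le\ep_1$;
\item[(B2)] $\mathsf y\le\ep_1\Lambda$;
\item[(B3)] $\|u\|_X\le\ep_1\jb t^{-1/2}$;
\item[(B4)] the labels $p_j(t)$ satisfy \eqref{esc} with $\tau=\lambda t$ and $4K$ in place of $K$.
\end{itemize}

By Lemma \ref{gauge}, $\mathsf y(0)\lesssim\ep$. Since $\xi(0,0)=0$, also $|\mathbf p(0)-\mathbf p^*(0)|_d\lesssim\ep$. So the assumptions hold strictly at $t=0$.

The quantity $\mathsf y$ is finite and continuous while the solution exists. This follows in the usual way on replacing $S$ by difference quotients along the scaling symmetry. The multilinear bounds of Section \ref{s52} apply to differences as well, and on a compact time interval their coefficients are bounded.

\subsection{Bootstrap improvement}

\begin{prop}\label{improve}
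Assume \eqref{data} and \textup{(B1)--(B4)}, with $\ep$ small. Then on $[0,T_*]$,
\[
\mathsf e\lesssim\ep,\qquad \mathsf y\lesssim\ep\Lambda,\qquad \|u\|_X\lesssim\ep\jb t^{-1/2}.
\]
Moreover $\dot p_j=\lambda\mathcal X_j(\mathbf p)+E_j$, where
\begin{equation}\label{Ej}
|E_j|\lesssim\lambda\mathsf e+\nu d,\qquad |E_j-E_{j'}|\lesssim\mu\mathsf e+\nu .
\end{equation}
\end{prop}

The three bounds are Propositions \ref{energy}, \ref{weighted} and \ref{decay}, and \eqref{Ej} is Lemma \ref{traj}.

\subsection{The closure of the bootstrap assumptions}

\begin{proof}[Proof of Theorem \ref{main}]
The initial acceleration is determined by \eqref{a}. By Lemma \ref{coef} at $t=0$, it lies in $H^s$ and $A\ge\frac12$. So the local theory applies. Proposition \ref{improve} improves (B1)--(B3), and it remains to improve (B4).

The field $\mathcal X_j$ is the sum of two parts. The contribution of the partner depends only on $p_j-p_{j'}$ and is the same for $j$ and $j'$. The remainder $\mathcal R_j$ comes from the other pairs and from the image pairs. Each of its terms is a pair separation divided by two factors of size $d$. With $\mathbf c(t)=\mathbf p(t)-\mathbf p^*(\lambda t)$, it follows that
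\[
|\mathcal R_j|\lesssim d^{-2},\qquad |\mathcal R_j(\mathbf p)-\mathcal R_j(\mathbf p^*)|\lesssim d^{-2}|\mathbf c|_d .
\]
By \eqref{Ej},
\[
|\dot c_j-\dot c_{j'}|\lesssim\mu|\mathbf c|_d+\ep\mu+\nu,\qquad |\dot c_j|\lesssim\lambda|c_j-c_{j'}|+\mu|\mathbf c|_d+\ep\lambda+\nu d .
\]
Integrate the first inequality, insert the result in the second, and use $\lambda t\le d$. This gives $|\mathbf c(t)|_d\lesssim\ep+\int_0^t\mu|\mathbf c|_d$, so $|\mathbf c|_d\lesssim\ep$ by Gronwall's inequality. Hence (B4) holds with $2K$.

The bounds therefore hold throughout the lifespan. By Lemma \ref{coef}, $b$ is bounded in $H^{s+1}$, $a$ is bounded in $H^s$, and $A\ge\frac12$. So the Lagrangian norms and chord-arc constants are bounded on finite intervals, and the solution is global.

Estimates \eqref{c1} and \eqref{c2} follow from Proposition \ref{improve}, Lemma \ref{coef} and $D_tv=i\xi_\al+ia\zeta_\al$. The bounds on $z_j$ follow from $|\mathbf c|_d+\|\xi_\al\|_\infty\lesssim\ep$. Finally, $\dot p_j-\dot p_{j'}$ is integrable and $\|\xi_\al\|_\infty\to0$, so $z_j-z_{j'}$ converges. In \eqref{ode} every term tends to zero except that of the partner. Hence $\dot z_j$ and $\dot z_{j'}$ have a common limit.
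\end{proof}

\begin{proof}[Proof of Corollary \ref{pair}]
Along \eqref{lid}, put $x=x_1-x_2$ and $J=|p_1-p_2|^{-2}+(4h_1h_2)^{-1}$. Using $|p_1-\bar p_2|^2=|p_1-p_2|^2+4h_1h_2$, we find
\[
\frac{dh_1}{d\tau}=\frac{dh_2}{d\tau}=\frac{x}{2\pi J|p_1-p_2|^4},\qquad
\frac{dx}{d\tau}=-\frac{(h_1+h_2)|p_1-p_2|^2}{4\pi h_1h_2|p_1-\bar p_2|^2}<0,\qquad \frac{dJ}{d\tau}=0 .
\]
We always have $x^2>J^{-1}-(h_1-h_2)^2$. Under \eqref{crit}, $x$ therefore stays between two positive constants. So $h_j$ grows linearly and all speeds are bounded, which gives \eqref{esc}. For the horizontal pair $1\le J\le1+(2h)^{-2}$, and these bounds depend only on $h$.

Conversely, if $x(0)\le0$ then $h_j$ does not increase. If $h_j\to\infty$, then $x^2\to J^{-1}-(h_1-h_2)^2$, and linear growth forces this limit to be positive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{converse}]
Under (B1), the labels differ from the points $z_j-\zeta(0,t)$ by $O(\mathsf e)$ in the norm $|\cdot|_d$. So (B4) holds by hypothesis, and Proposition \ref{improve} holds for all time. By \eqref{Ej}, $\mathbf p(\tau/\lambda)$ solves \eqref{lid} with an error that is $O(\ep)$ in $L^1_{\rm loc}(d\tau)$. As $\ep\to0$ it converges locally uniformly to $\mathbf p^*$, which therefore satisfies \eqref{esc}.
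\end{proof}

\section{Consequences of the bootstrap assumptions}\label{s4}

From now on we assume (B1)--(B4). Then $\|u\|_{C^r}\lesssim\eta$ by \eqref{log}, and $|\zeta(\al)-z_j|\approx|\al|+d$.

\subsection{Bounds for the dipole field}

\begin{lemma}\label{dipole}
We have $\|q\|_{H^{k+1/2}}\lesssim\mu$, $|\dot{\mathbf z}|_d\lesssim\ell+\eta$, and
\[
\|D_tq\|_{H^k}\lesssim\mu_1+\mu(\mathsf e+\eta),\qquad \|D_tq\|_{H^l}\lesssim\mu_1+\nu,\qquad \|D_tq\|_{C^r}\lesssim\varrho .
\]
\end{lemma}
\begin{proof}
Combine each vortex with its partner. At $z=\zeta(\al)$ this gives, for $m\ge0$,
\begin{equation}\label{Q}
|\partial_z^mQ|\lesssim\frac\lambda{(|\al|+d)^{2+m}},\qquad
\Big|\partial_z^m\sum_j\frac{\lambda_jc_j}{(z-z_j)^2}\Big|\lesssim\frac{\lambda|\mathbf c|_d}{(|\al|+d)^{2+m}}.
\end{equation}
The bound for $q$ follows by the chain rule. By the maximum principle $\|F\|_\infty\lesssim\eta+\mu$, so \eqref{ode} gives the bound for $\dot{\mathbf z}$.

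Now $D_tq=Q_t(\zeta)+vQ'(\zeta)$. By \eqref{Q} with $\mathbf c=\dot{\mathbf z}$, the first term is $O(\mu(\ell+\eta))$ in $H^k$. In $C^r$ it is $O(\lambda d^{-2}(\ell+\eta))$, and $\lambda d^{-2}\ell=\mu^2$. For the second term, use $\|v\|_{H^k}\lesssim\mathsf e+\mu$ for the $H^k$ bound and $\|v\|_{C^r}\lesssim\eta+\mu$ for the other two.
\end{proof}

\subsection{The good unknowns and the coefficients}

\begin{lemma}\label{coef}
Write $b=q+\bar q+b_2+b'$. Then
\begin{gather}
\|(u-V,U-V)\|_{H^k}\lesssim(\eta+\mu)\mathsf e,\qquad \|(u-V,U-V)\|_{C^r}\lesssim\varrho,\label{uV}\\
\|b_2\|_{H^{k+1/2}}+\|a_2\|_{H^k}\lesssim\ep_1\eta,\qquad \|b_2\|_{C^{r+1/2}}\lesssim\eta^2,\qquad \|G_3\|_{H^k}\lesssim\ep_1\eta^2,\notag\\
\|b-b_2\|_{H^{k+1/2}}\lesssim\mu+\varrho,\qquad \|b'\|_{C^{r+1/2}}\lesssim\nu,\notag\\
\|a\|_{C^r}\lesssim\varrho,\qquad \|a-a_2\|_{H^k}\lesssim\mu+\mu_1+\varrho,\qquad \|a-a_2\|_Y\lesssim\mu+\mu_1+\nu,\notag\\
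\|G-G_3\|_{H^k}\lesssim\mu_1+\mu\mathsf e+\nu,\qquad \|G-G_3\|_{H^l}\lesssim\mu_1+\nu .\notag
\end{gather}
Moreover,
\begin{equation}\label{dt}
\|\xi_t\|_{C^{r-1/2}}\lesssim\eta,\qquad \|(\Dh\xi_t,v_t)-\cL V\|_{C^{r-1}}\lesssim\varrho,\qquad t\|\mathcal N\|_{H^l}\lesssim\ep\Lambda .
\end{equation}
\end{lemma}
\begin{proof}
Insert $v=w+q+\bar q$ in Proposition \ref{formulas} and expand the kernels in powers of $\delta_h\xi/h$. Solve \eqref{b} by a Neumann series. By Lemma \ref{ops}, the quantities
\[
U-u,\qquad \bar Pu,\qquad \jb D^{1/2}(b-q-\bar q),\qquad a_0-2\Re(iD_tq),\qquad G+2D_tq
\]
become geometrically convergent series of admissible operators, and their compositions, in $u$ and $\jb D^{1/2}q$. All terms are at least quadratic. In the first three series every term contains $\xi$. In the last, every term without $q$ is at least cubic.

We apply \eqref{T1}, \eqref{T2} and \eqref{log}. A factor $u$ contributes $\ep_1\jb t^{-1/2}$ in $X$ or $\mathsf e$ in $H^k$. A factor $q$ contributes $\mu$ in either norm. For the $H^l$ bound on $G$ we use \eqref{T3} with the Sobolev norm on $q$. This proves \eqref{uV}. We then use \eqref{uV} to replace $u$ by $V$ in the leading terms. This proves the bounds for $b$, $a_2$ and $G$, and the bounds for $a$ with $a_0$ in place of $a$. For the $Y$ bound, the term $D_tq$ is estimated by its $H^k$ norm.

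By \eqref{T3}, $\cM$ has norm $O(\ep_1)$ on $H^1$ and from $C^l$ to $H^1$. Hence
\begin{equation}\label{inv}
\|(I+\cM)^{-1}f\|_\infty\lesssim\|f\|_{C^l}.
\end{equation}
Also $\|\cM a\|_X\lesssim\eta\|a\|_{C^r}$ and $\|\cM a\|_{H^k}\lesssim\eta\|a\|_{H^k}+\ep_1\|a\|_{C^r}$. The bounds for $a=a_0-\cM a$ follow in the order stated.

The first two bounds in \eqref{dt} come from
\[
\xi_t=w-b_2-b'-b\xi_\al,\qquad v_t=i\xi_\al+ia\zeta_\al-bv_\al .
\]
Since $r>l+1$, we have $\|\mathcal N\|_{H^l}\lesssim(\|b\|_{H^{l+1/2}}+\|a\|_{H^l})\|U\|_X+\|G\|_{H^l}\lesssim\ep_1\eta^2+\mu_1+\nu$. This gives the last bound, because $t\mu_1\le\mu$.
\end{proof}

\subsection{Vector-field bounds}

\begin{lemma}\label{vf}
We have
\begin{gather*}
\|Sq\|_{H^{l+1/2}}\lesssim\mu(1+t\eta),\qquad \|S(U-u)\|_{H^l}\lesssim\ep_1\mathsf y+\ep,\\
\|\partial_tD_tq\|_{C^l}\lesssim\mu+\mu_1,\qquad \|SD_tq\|_{H^l}\lesssim\mu_1+\mu(\mathsf y+\eta+t\eta^2).
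\end{gather*}
\end{lemma}
\begin{proof}
The first bound follows from $Sq=\frac t2(Q_t+\xi_tQ')+\al\zeta_\al Q'$ and \eqref{Q}. Each term in the series for $U-u$ is homogeneous under dilations. So $S$ acts on it by the Leibniz rule, up to a multiple of the term itself. Writing $Su=(Su-\Xi)+\Xi$, we get the second bound from \eqref{T3} and from \eqref{T4} with $\tau=2$.

Differentiating \eqref{ode}, and using $|F'(z_j)|\lesssim\|F\|_\infty/d$, gives
\[
\big|\big(\ddot{\bar z}_j-F_t(z_j)\big)_j\big|_d\lesssim(\ell+\eta)^2 .
\]
Consequently,
\begin{equation}\label{Qtt}
Q_{tt}=\sum_j\frac{\lambda_j\overline{F_t(z_j)}}{2\pi i(z-z_j)^2}+\widetilde Q,
\end{equation}
where $\widetilde Q$ obeys the first bound in \eqref{Q} with the extra factor $(\ell+\eta)^2$. On the surface $F_t=\partial_t(\bar v-q)-\xi_tF'$, so $\|F_t\|_\infty\lesssim1$. Thus $\|\partial_tD_tq\|_{C^l}\lesssim\lambda d^{-2}(1+\ell)^2\lesssim\mu+\mu\mu_1$.

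For the last bound, let $c=(Sv)(0,t)$ and write
\[
SD_tq=\Big(\frac t2Q_{tt}+cQ'\Big)+(Sv-c)Q'+(S\zeta)(Q_t'+vQ'')+\frac t2vQ_t' .
\]
The last two terms and $t\widetilde Q$ are bounded in $H^l$ by $\mu(t(\ell+\eta)^2+\ell+\eta)$, which suffices. Next, $\|\pa Sv\|_{H^{l-1}}\lesssim\mathsf y+\eta$, so $|Sv-c|\lesssim|\al|^{1/2}(\mathsf y+\eta)$. By \eqref{Q}, $\|(Sv-c)Q'\|_{H^l}\lesssim\mu(\mathsf y+\eta)$.

By \eqref{Qtt} and \eqref{Q}, it remains to prove
\[
\big|\big(\tfrac t2F_t(z_j)-\bar c\big)_j\big|_d\lesssim\mathsf y+\eta+t\eta^2 .
\]
The trace of $\frac t2F_t-\bar c$ is $\overline{Sv-c}-Sq-\al\pa(\bar v-q)-\frac t2\xi_tF'$. Its modulus is at most
\[
C\jb\al^{1/2}(\mathsf y+\eta+t\eta^2)+|\al||\pa(\bar v-q)|.
\]
Insert this in \eqref{kernel}, and use \eqref{kernelbd} and the Cauchy--Schwarz inequality. The claim follows, with a spare factor $d^{-1/2}$.
\end{proof}

The profile $\Phi=e^{-t\cL}U$ satisfies $e^{t\cL}\al\pa\Phi=(\al\pa+\frac t2\cL)U=SU-\frac t2\mathcal N$. By Lemmas \ref{coef} and \ref{vf},
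\begin{equation}\label{profile}
\|\widehat{\Phi_M}\|_2\lesssim\mathsf e\jb M^{-k},\qquad M\|\partial_\omega\widehat{\Phi_M}\|_2\lesssim(\mathsf y+\ep\Lambda+\ep M^{-1/2})\jb M^{-l}.
\end{equation}

\subsection{Improved bounds for $b$ and $A-1$}
Given $0<\gamma\le\gamma_0$ and a time $t\ge1$, let $f^\flat$ be a smooth truncation of $f$ to the frequencies $t^{-\gamma}\lesssim|\omega|\lesssim t^\gamma$. Dots do not act on the cutoff.

\begin{lemma}\label{null}
Let $\gamma_0$ be small in terms of $s$. If $f,g$ are $\al$-derivatives of $\theta^\flat$ or $\psi^\flat$ of order between $0$ and $4$, then
\[
\|(f\bar g)^{\displaystyle\cdot}\|_{H^k}+\|(f\bar g)_\al\|_{H^k}\lesssim\ep t^{-5/4},\qquad |f(\al)|\lesssim\ep_1t^{-7/8}\jb\al^{1/2}.
\]
In particular, $\Re(\theta^\flat_\al\bar\psi^\flat_\al)$, $\Re(\psi^\flat\bar\theta^\flat_{\al\al})$ and $\pa^2\bar P(\psi^\flat\bar\theta^\flat)$ are $O(\ep t^{-5/4})$ in $L^\infty$.
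\end{lemma}
\begin{proof}
Let $\Omega_0f=\al\dot f+\frac{it}2f$. On positive frequencies $\cL^2=i\pa$, so $\Omega_0=i(\al\pa+\frac t2\cL)\cL^{-1}$. By \eqref{profile}, (B2) and (B3),
\[
\|\Omega_0f\|_{H^k}\lesssim\ep_1t^{\delta+C\gamma},\qquad \|f\|_{C^{k+1}}+\|\dot f\|_{C^{k+1}}\lesssim\ep_1t^{-1/2+C\gamma}.
\]
The same bounds hold for $\dot f$. Choose $\gamma_0$ so that $C\gamma_0\le1/20$. The first estimate follows from the identities
\begin{equation}\label{nullid}
(f\bar g)^{\displaystyle\cdot}=\frac2{it}\big(\Omega_0f\,\dot{\bar g}-\dot f\,\overline{\Omega_0g}\big),\qquad (f\bar g)_\al=-i(\dot f\bar g-f\dot{\bar g})^{\displaystyle\cdot}.
\end{equation}
For the second, use $f=\frac2{it}(\Omega_0f-\al\dot f)$ when $|\al|\le t$, and the $L^\infty$ bound otherwise. For the last assertion, note that
\[
2\Re(\theta_\al\bar\psi_\al)=(|\theta_\al|^2)^{\displaystyle\cdot},\qquad \Re(\psi\bar\theta_{\al\al})=\Re(\psi\bar\theta_\al)_\al-\Re(\theta_\al\bar\psi_\al).\qedhere
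\]
\end{proof}

\begin{cor}\label{integrable}
Let $\bar\mu=\mu+\mu_1+\nu$, so that $\int_0^\infty\bar\mu\,dt\lesssim1$. Then
\begin{gather}
\|\pa b_2\|_Y+\|a_2\|_Y+\|\dot a_2\|_Y\lesssim\nu,\qquad \|b_\al\|_Y+\|a\|_Y+\|D_ta\|_\infty\lesssim\bar\mu,\notag\\
|b_2(\al)|+(\eta+\mu)|\xi_\al(\al)|\lesssim\nu\jb\al^{1/2}.\label{localdecay}
\end{gather}
\end{cor}
\begin{proof}
The bounds with $\nu$ are immediate for $t\le1$. For $t\ge1$ take $\gamma=\gamma_0$. The operator $\jb D^{1/2}Z$ is admissible in $V$, and $V,\dot V,\ddot V$ are $O(\ep_1t^{-1/2})$ in $X^{r-1}$. By Lemma \ref{multi}(b) and \eqref{log}, replacing $V$ by $V^\flat$ changes $Z,Z_\al,\dot Z,\ddot Z$ by $O(\nu)$ in $Y$. Lemma \ref{null} now gives the first bound.

The function $b_2$ is $\Re(\theta\bar\psi_\al)$ plus a Hilbert transform of
\[
\Im(\theta\bar\psi_\al)=\big(\Re(\theta\ddot{\bar\theta})-\tfrac12|\dot\theta|^2\big)^{\displaystyle\cdot}.
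\]
After truncation, Lemma \ref{null} bounds both parts. Also $\|\xi_\al-\theta_\al^\flat\|_\infty\lesssim\varrho+\ep_1t^{-1/2-\gamma_0/2}$. This proves \eqref{localdecay}.

The bounds for $b_\al$ and $a$ follow from Lemma \ref{coef}. Differentiating \eqref{a} gives $(I+\cM)a_t=\partial_ta_0-\cM_ta$. By \eqref{dt}, Lemma \ref{vf} and \eqref{T1} with $\rho=r-1$, the right side is $\dot a_2+O(\bar\mu)$ in $C^l$. So \eqref{inv} gives $\|a_t\|_\infty\lesssim\bar\mu$. Finally $\|ba_\al\|_\infty\lesssim\|a\|_Y$.
\end{proof}

\subsection{Point-vortex trajectories}

\begin{lemma}\label{traj}
The labels satisfy $\dot p_j=\lambda\mathcal X_j(\mathbf p)+E_j$ with the bounds \eqref{Ej}.
\end{lemma}
\begin{proof}
Let $B(p)=\overline{F(\Psi(p))}-\xi_t(\bar p)$. Differentiating $z_j=\Psi(p_j)$ gives
\begin{equation}\label{pdot}
\dot p_j+\xi'(\bar p_j)\dot{\bar p}_j=B(p_j)+\overline{\sum_{m\ne j}\frac{\lambda_m}{2\pi i(z_j-z_m)}}.
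\end{equation}
On the real line the linear part of the wave cancels:
\[
B=v-\bar q-\xi_t=b\zeta_\al-\bar q=q+b_2+b'+b\xi_\al=q+O(\nu\jb\al^{1/2}).
\]

We compare $B$ with the Poisson extension of this trace. The function $\xi_t(\bar p)$ is harmonic. By \eqref{kernel}, the difference is therefore the conjugate of $\int F(\zeta)(\mathsf K-\mathsf K_0)\,d\beta$. By the Poisson formula, \eqref{localdecay} implies $\|F\|_\infty|\xi'(z)|\lesssim\nu\jb z^{1/2}$ in the upper half-plane. The Poisson extension of $q$ is $Q(\zeta(\bar p))$. Hence \eqref{kernelbd} and the bound for $\mathsf K-\mathsf K_0$ give
\[
B(p)=Q(\zeta(\bar p))+B'(p),\qquad |B'|+d|\nabla B'|\lesssim\nu d^{1/2}\quad\text{on }\mathcal D .
\]

Up to relative errors $O(\mathsf e)$, we have $z_j-z_m=p_j-p_m$ and $\zeta(\bar p_j)-z_m=\bar p_j-p_m$. So $Q(\zeta(\bar p_j))$ produces the image terms in \eqref{lid}. After combining pairs, the right side of \eqref{pdot} is the partner term plus
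\[
\lambda\mathcal R_j(\mathbf p)+O(\lambda d^{-2}\mathsf e)+B'(p_j).
\]
The partner term is $O(\lambda)$, is the same for $j$ and $j'$, and differs from its rigid-lid value by $O(\lambda\mathsf e)$.

It remains to invert the real-linear map on the left of \eqref{pdot}. Its inverse is $I+O(\mathsf e)$. The inverses for $j$ and $j'$ differ by $O(\mathsf ed^{-3/2})$, since $|\xi''(\bar p)|\lesssim d^{-3/2}\|\xi_\al\|_2$ on $\mathcal D$. This proves \eqref{Ej}.
\end{proof}

\section{Energy estimates}\label{s5}

Suppose that $U'=(\Dh\theta',\sigma')$ solves
\begin{equation}\label{lin}
D_t\theta'=\sigma'+g_1,\qquad D_t\sigma'=-A|D|\theta'+g_2 .
\end{equation}
For a real even multiplier $\fm=\fm(D)$, put
\[
(\Theta,\Upsilon)=\fm U',\qquad \mathcal E_\fm=\int|\Theta|^2+A^{-1}|\Upsilon|^2\,d\al .
\]
Let $\Pi(f,g)$ be the paraproduct in which $f$ has the lower frequency.

\begin{lemma}\label{basic}
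\textup{(a)} If $\fm=\jb D^l$, then $\frac d{dt}\mathcal E_\fm^{1/2}\lesssim\bar\mu\,\mathcal E_\fm^{1/2}+\|(\Dh g_1,g_2)\|_{H^l}$.

\textup{(b)} If $U'=U$ and $\fm$ is a symbol of order $k$, then
\begin{gather*}
\tfrac12\tfrac d{dt}\mathcal E_\fm=\Re\jb{R_1,\Theta}+\Re\jb{R_2,A^{-1}\Upsilon}+O(\bar\mu\mathsf e^2),\\
R_1=-\fm\Dh\Pi(\theta_\al,b),\qquad R_2=\fm\big(G-\Pi(\sigma_\al,b)-\Pi(|D|\theta,a)\big).
\end{gather*}
\end{lemma}
\begin{proof}
We have
\begin{align*}
D_t\Theta-\Dh\Upsilon&=\fm\Dh g_1-[\fm\Dh,b]\theta'_\al,\\
D_t\Upsilon+A\Dh\Theta&=\fm g_2-[\fm,b]\sigma'_\al-[\fm,a]|D|\theta'.
\end{align*}
The terms on the left contribute $O((\|b_\al\|_\infty+\|D_ta\|_\infty)\mathcal E_\fm)$ to $\frac d{dt}\mathcal E_\fm$. At top order this is justified by mollification.

Decompose the commutators dyadically. Where the coefficient has much lower frequency than $U'$, the commutator gains a derivative. These parts are bounded by $(\|b_\al\|_\infty+\|a_\al\|_\infty)\|U'\|$, with the $H^l$ norm in (a) and the $H^k$ norm in (b).

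In the remaining terms the coefficient has frequency $M$ and $U'$ has frequency $\lesssim M$. In (a) they are bounded by $\jb M^l(M\|b_M\|_\infty+\|a_M\|_\infty)\|U'\|_{H^l}$. In (b), apart from the three paraproducts, they are bounded by $(M\|b_M\|_\infty+M^{1/2}\|a_M\|_\infty)\mathsf e$. Sum in $M$ and use Corollary \ref{integrable}.
\end{proof}

\subsection{Energy estimates without vector fields}
For $t\ge\ep^{-2}$ we have $\mu_1\le t^{-2}\lesssim\nu$. From then on the vortex forcing is negligible, whatever the value of $\lambda$.

\begin{lemma}[Almost conservation of the action]\label{action}
For $t\ge\ep^{-2}$ and real $\varphi\in C_c^\infty$,
\[
\Big|\frac d{dt}\jb{\varphi(D)U,U}\Big|\lesssim\nu\,\mathsf e\,\|\varphi\|_{H^2}.
\]
\end{lemma}
\begin{proof}
The derivative equals $2\Re\jb{\mathcal N,\varphi(D)U}$. Take $\gamma=\gamma_0$. We claim that
\[
\mathcal N=-b_2U_\al+\big(0,G_3(V^\flat)\big)+O(\nu)_{L^2}.
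\]
For the terms with $b-b_2$ and $a-a_2$, put these coefficients in Sobolev norms and $U$ in $X$. The terms $a_2|D|\theta$ and $[\Dh,b_2]\theta_\al$ are covered by Corollary \ref{integrable}, as in Lemma \ref{basic}. For $G$, use Lemmas \ref{coef} and \ref{multi}(b). This proves the claim.

By \eqref{G3} and Lemma \ref{null},
\[
G_3(V^\flat)=i\phi\psi^\flat+\pa^2\bar P\big((\psi^\flat)^2\bar\theta^\flat\big)+O(\nu)_{L^2},\qquad \phi=\Im(\psi^\flat\bar\theta^\flat_{\al\al}),\quad \|\phi_\al\|_\infty\lesssim\ep t^{-5/4}.
\]
The middle term is $O(\varrho)$ in $L^2$. It pairs only with $\bar P\sigma$, which is $O((\eta+\mu)\mathsf e)$ by \eqref{uV}.

The other two terms are skew-adjoint to leading order. Write $\psi^\flat=\chi^+(D)\sigma$ with $\chi^+$ real. Their contributions are, up to constants, the quadratic forms of
\[
[\varphi(D),b_2]\pa-(\pa b_2)\varphi(D)\qquad\text{and}\qquad [\varphi(D),\phi]\chi^+(D)-[\chi^+(D),\phi]\varphi(D).
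\]
On $L^2$ we have $\|[\varphi(D),f]\|\lesssim\|\varphi\|_{H^2}\|f_\al\|_\infty$ and $\|[\chi^+(D),f]\|\lesssim t^{\gamma_0}\|f_\al\|_\infty$. So both forms are $O(\nu\mathsf e^2\|\varphi\|_{H^2})$.
\end{proof}

\begin{prop}\label{energy}
We have $\mathsf e\lesssim\ep$.
\end{prop}
\begin{proof}
By \eqref{uV}, $\mathsf e\approx\|U\|_{H^k}$. With $\fm=\jb D^k$, Lemmas \ref{basic}(b) and \ref{coef} give
\[
\tfrac d{dt}\mathcal E_\fm^{1/2}\lesssim\bar\mu\,\mathcal E_\fm^{1/2}+\mu_1+\nu+\ep_1\eta^2 .
\]
Since $\int_0^{\ep^{-2}}\ep_1\eta^2dt\lesssim\ep$, this proves the claim for $t\le\ep^{-2}$.

Now let $T\ge\ep^{-2}$ and $t\in[T,2T]$. Put $\gamma=\kappa/(8k)$ and $N=T^{2\gamma}$. Split $\jb\omega^{2k}=\varphi+\fm^2$ smoothly, with $\varphi\ge0$ supported in $|\omega|\le2N$ and $\fm$ supported in $|\omega|\ge N$. Then
\[
\mathcal E:=\jb{\varphi(D)U,U}+\mathcal E_\fm=(1+O(\varrho))\|U\|_{H^k}^2 .
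\]
By Lemma \ref{action}, the first term has derivative $O(\nu N^{2k+1/2}\mathsf e)=O(\ep t^{-1-\gamma/4}\mathsf e)$.

For the second term, let $\simeq$ denote equality up to $O(\mu\mathsf e+\ep t^{-1-\gamma/4})$ in $L^2$. By Lemma \ref{coef} we may replace $b,a,G$ in $R_1,R_2$ by $b_2,a_2,G_3$. By Lemma \ref{multi}(c) we may then move $\fm$ onto the input of highest frequency and truncate the other inputs. Terms in which $\fm$ falls on $b_2$ or $\theta$ without the factor $\Dh$ gain $N^{-1/2}$. With $\Upsilon_+=P\Upsilon$, the formulas for $b_2,a_2$ and \eqref{symbol} give
\begin{align*}
R_1&\simeq-2\theta^\flat_\al\Re(\bar\psi^\flat_\al\Theta),\\
R_2&\simeq2i\theta^\flat_\al\Re(i\bar\psi^\flat_\al\Upsilon_+)+2\big(\psi^\flat\bar\theta^\flat_{\al\al}-\pa^2\bar P(\psi^\flat\bar\theta^\flat)\big)\Upsilon_+ .
\end{align*}
By Lemma \ref{coef}, we may replace $A^{-1}\Upsilon$ by $\Upsilon_+$ when pairing with these expressions. The integrals containing $\bar\Theta^2$ or $\bar\Upsilon_+^2$ vanish, because $t^\gamma\ll N$. What remains is
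\[
\int-\Re(\theta^\flat_\al\bar\psi^\flat_\al)\big(|\Theta|^2+|\Upsilon_+|^2\big)+2\Re\big(\psi^\flat\bar\theta^\flat_{\al\al}-\pa^2\bar P(\psi^\flat\bar\theta^\flat)\big)|\Upsilon_+|^2\,d\al .
\]
This is $O(\ep t^{-5/4}\mathsf e^2)$ by Lemma \ref{null}.

Hence $\frac d{dt}\mathcal E^{1/2}\lesssim\mu\mathcal E^{1/2}+\ep t^{-1-\gamma/4}$, and
\[
\|U(t)\|_{H^k}\le\exp\Big(C\int_T^{2T}\mu+CT^{-3/4}\Big)\big(\|U(T)\|_{H^k}+C\ep T^{-\gamma/4}\big).
\]
Iterating over dyadic $T$ completes the proof.
\end{proof}

\subsection{Energy estimates for the vector field}\label{s52}

\begin{prop}\label{weighted}
We have $\mathsf y\lesssim\ep\Lambda$.
\end{prop}
\begin{proof}
Let $U'=(S-\frac12)U-\Xi$. By Lemma \ref{vf} and Proposition \ref{energy}, $\mathsf y\approx\|U'\|_{H^l}+\ep$. Write $\Xi=(\Dh\theta^\Xi,\sigma^\Xi)$ and $b^S=(S-\frac12)b$. Applying $S$ to \eqref{sys} shows that $U'$ solves \eqref{lin} with
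\[
g_1=-b^S\theta_\al-b\theta^\Xi_\al,\qquad g_2=SG-b^S\sigma_\al-(Sa)|D|\theta-b\sigma^\Xi_\al-a|D|\theta^\Xi .
\]
The functions $\theta^\Xi_\al$ and $\sigma^\Xi_\al$ are $O(\ep)$ in every Sobolev space. So the terms containing them contribute $O(\ep(\bar\mu+\eta^2))$.

Apply $S$ to \eqref{b}, \eqref{a} and \eqref{G} by the Leibniz rule, and absorb the small terms containing $Sb$ and $Sa$. When $S$ produces $Su-\Xi$ or $Sq$, use \eqref{T3} with the Sobolev norm on that factor. When it produces $\Xi$, use \eqref{T4}. There we take $\tau=2$ if another input is $q$, $b$ or $a$, and $\tau=2+t$ otherwise. With Lemma \ref{vf} this gives
\begin{align*}
\|b^S\|_{H^{l+1/2}}+\|Sa\|_{H^l}&\lesssim(\ep_1\jb t^{-1/2}+\mu)\mathsf y+\ep\eta+\mu(1+t\eta)+\mu_1,\\
\|SG\|_{H^l}&\lesssim(\ep_1^2\jb t^{-1}+\mu)\mathsf y+(\ep+t\mu)\eta^2+\mu_1+\nu .
\end{align*}
Since $r>l+1$, multiplication by $\theta_\al$ on $H^{l+1/2}$, and by $\sigma_\al$ or $|D|\theta$ on $H^l$, has norm $\lesssim\|U\|_X\lesssim\ep_1\jb t^{-1/2}$. Lemma \ref{basic}(a) therefore yields
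\[
\tfrac d{dt}\mathcal E_\fm^{1/2}\lesssim(\ep_1^2\jb t^{-1}+\bar\mu)(\mathcal E_\fm^{1/2}+\ep)+\mu_1+\nu+\eta^2 .
\]
By Gronwall's inequality, $\mathsf y\lesssim\jb t^{C\ep_1^2}(\ep+\ep_1^2\jb t^{\delta/4})$. This is $O(\ep\Lambda)$, because $\jb t\le\ep^{-2}\jb{\ep^2t}$ and $\ep^{-C\ep_1^2}\lesssim1$.
\end{proof}

\section{Decay estimates}\label{s6}

We use two standard bounds (compare \cite{IP}). If $f$ has frequency $M$, then
\begin{align}
\|e^{t\cL}f\|_\infty&\lesssim t^{-1/2}M^{3/4}\|\hat f\|_2^{1/2}\|\partial_\omega\hat f\|_2^{1/2},\label{d1}\\
\|e^{t\cL}f\|_\infty&\lesssim t^{-1/2}M^{3/4}\|\hat f\|_\infty+t^{-3/4}M^{9/8}\|\partial_\omega\hat f\|_2 .\label{d2}
\end{align}
By scaling it suffices to take $M=1$. The first is the $L^1$--$L^\infty$ dispersive estimate. For the second, remove a $t^{-1/2}$-neighborhood of the stationary point and integrate by parts on the rest.

\begin{prop}\label{decay}
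We have $\|u\|_X\lesssim\ep\jb t^{-1/2}$.
\end{prop}
\begin{proof}
By \eqref{uV} and Proposition \ref{energy}, it suffices to show $\jb M^r\|U_M\|_\infty\lesssim\ep t^{-1/2}$ for $t\ge1$. Let $\bar M=\max(M,M^{-1})$. Note that $(k+l)/2=r+3/8$. So \eqref{profile} and Propositions \ref{energy} and \ref{weighted} give
\begin{equation}\label{direct}
\jb M^rM^{3/4}\|\widehat{\Phi_M}\|_2^{1/2}\|\partial_\omega\widehat{\Phi_M}\|_2^{1/2}\lesssim\ep\,(1+\Lambda\bar M^{-1/4})^{1/2}.
\end{equation}
Define $T_M$ by $\Lambda(T_M)=2\bar M^{1/4}$. Then $T_M\ge\ep^{-2}\bar M^{1/(4\delta)}$. For $t\le T_M$ the claim follows from \eqref{d1}.

For $t>T_M$ consider the action density $\mathfrak n(t,\omega)=|\hat U|^2=|\hat\Phi|^2$ on $M/2\le|\omega|\le2M$. By \eqref{direct},
\begin{equation}\label{nbd}
\jb M^{2r}M^{3/2}\,\mathfrak n(t,\omega)\lesssim\ep^2
\end{equation}
at $t=T_M$. We show that this persists.

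Let $T\ge T_M$ and $t\in[T,2T]$, so that $\bar M\le T^{4\delta}$. By \eqref{profile},
\[
|\mathfrak n(t,\omega)-\mathfrak n(t,\omega')|\lesssim\ep^2T^{C\delta}|\omega-\omega'|^{1/2}\qquad\text{for }|\omega-\omega'|\le M/4 .
\]
Apply Lemma \ref{action} to a bump $\varphi$ of integral one and width $h=T^{-\kappa/3}\le M/4$, centered at $\omega$. Since $\|\varphi\|_{H^2}\lesssim h^{-5/2}$,
\[
|\mathfrak n(t,\omega)-\mathfrak n(T,\omega)|\lesssim\ep^2\big(T^{-\kappa}h^{-5/2}+T^{C\delta}h^{1/2}\big)\lesssim\ep^2T^{-\kappa/7}.
\]
The sum over dyadic $T\ge T_M$ is $O(\ep^2\bar M^{-\kappa/(28\delta)})$. For small $\delta$ this proves \eqref{nbd} for all $t\ge T_M$.

Now use \eqref{d2}. The first term is controlled by \eqref{nbd}. The second, multiplied by $\jb M^r$, is $O(\ep t^{-3/4+C\delta})$.
\end{proof}

This completes the proof of Proposition \ref{improve}.

\appendix
\section{Singular integrals and multilinear estimates}\label{app}

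In this appendix $n\ge2$ denotes the degree of an operator, and constants may grow like $C^n$. Let $\cT(f_1,\dots,f_n)$ be a multilinear Fourier multiplier in the $f_j$ or their conjugates. For inputs of dyadic frequencies $M_j$, call one input of largest frequency the \emph{top} input. Let $\mathsf w$ be the product of $[M_j]=M_j^{1/2}+M_j$ over the other inputs. We call $\cT$ \emph{admissible} if, for all such inputs and every $i$,
\[
\|\cT\|_2\lesssim\mathsf w\,\|f_i\|_2\prod_{j\ne i}\|f_j\|_\infty,\qquad \|\cT\|_{X^0}\lesssim\mathsf w\prod_j\|f_j\|_\infty .
\]

\begin{lemma}\label{multi}
Let $\cT$ be admissible, $\rho>1$ and $\rho'\ge0$.

\textup{(a)} We have
\begin{align}
\|\cT\|_{X^\rho}&\lesssim\prod_j\|f_j\|_{X^\rho},\label{T1}\\
\|\cT\|_{H^{\rho'}}&\lesssim\sum_i\|f_i\|_{H^{\rho'}}\prod_{j\ne i}\|f_j\|_{X^\rho},\label{T2}\\
\|\cT\|_{H^{\rho'}}&\lesssim\|f_i\|_{H^{\rho'}}\prod_{j\ne i}\|f_j\|_{X^\rho}\qquad\text{for each $i$, if }\rho'<\rho .\label{T3}
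\end{align}
If $\hat f_i$ is supported in $[-2,2]$ and $\tau\ge2$, then
\begin{equation}\label{T4}
\|\cT\|_{H^l}\lesssim(\log\tau)^2\|f_i\|_{\dot H^{1/2}}\prod_{j\ne i}\big(\|f_j\|_X+\tau^{-1}\|f_j\|_{H^l}\big).
\end{equation}

\textup{(b)} Let $\flat$ denote truncation to $R^{-1}\lesssim|\omega|\lesssim R$, and let $\rho\ge\frac32$, $\rho'\ge\frac12$. Then $\cT(f)-\cT(f^\flat)$ satisfies \eqref{T1} and \eqref{T2} with the extra factor $R^{-1/2}$, once the index on the left is lowered by $\frac12$.

\textup{(c)} Let $n\le3$, let $R$ be large, and let $\fm$ be a symbol of order $k$ supported in $|\omega|\ge R^2/4$. Then
\[
\Big\|\fm\cT(f)-\sum_i\cT(f_1^\flat,\dots,\fm f_i,\dots,f_n^\flat)\Big\|_2\lesssim R^{-1/2}\sum_i\|f_i\|_{H^k}\prod_{j\ne i}\|f_j\|_X .
\]
\end{lemma}
\begin{proof}
(a) We sum the inputs other than the top one by $\sum_M[M]\|f_M\|_\infty\lesssim\|f\|_{X^\rho}$. Let $M_1\ge M_2$ be the two largest frequencies. If $M_1>8nM_2$, the output has frequency comparable to $M_1$, and we use orthogonality. Otherwise the sum over $M_1$ is absorbed in the sum over $M_2$. This proves \eqref{T1} and \eqref{T2}, and \eqref{T3} when $f_i$ is on top. The rest of \eqref{T3} follows from
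\[
\sum_{M\le M_1}[M]\jb M^{-\rho'}\jb{M_1}^{\rho'-\rho}<\infty .
\]

For \eqref{T4}, normalize $\|f_i\|_{\dot H^{1/2}}=1$, and let $M$ be the frequency of $f_i$. If $f_i$ is on top, it costs $M^{-1/2}$. Another input $f_j$ gives $M^{1/2}\min(\|f_j\|_X,M^{1/2}\|f_j\|_2)$, and the sum over $M$ costs one logarithm. If $f_i$ is not on top and $M\ge\tau^{-4}$, then $[M]\|(f_i)_M\|_2\lesssim1$, and the sums over $M$ and $M_1$ cost one logarithm each. If $f_i$ is not on top and $M<\tau^{-4}$, put the top input in $H^l$ and use $\sum_M[M]\|(f_i)_M\|_\infty\lesssim\tau^{-2}$.

(b) The sum of $[M]\jb M^{-\rho}$ over $M\notin[R^{-1},R]$ is $O(R^{-1/2})$. This settles every case except a top frequency above $R$, where the gain comes from lowering the index.

(c) As in (b), we may truncate all inputs except the top one, whose frequency is $M\gtrsim R^2$. At frequency $M$, $\fm$ is convolution with a kernel whose first absolute moment is $O(M^{k-1})$. The operator $\cT$ commutes with translations, and translating a truncated dyadic input by $y$ changes it by a relative amount $O(R|y|)$. So moving $\fm$ onto the top input costs $RM^{k-1}\lesssim R^{-1}M^k$.
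\end{proof}

\begin{lemma}\label{ops}
Regard $\Dh\xi$, rather than $\xi$, as an input. Then every term in the expansion of the following operators in powers of $\xi$ is admissible:
\begin{gather*}
\jb D^{1/2}\cK f,\qquad \cK\jb D^{1/2}f,\qquad \Dh\cK\bar\xi,\qquad \cK\bar\xi_\al,\qquad \cB(f,g),\qquad \cB(f,\xi-\bar\xi),\\
P(f\bar\xi_\al),\qquad \jb D^{1/2}P(\bar\xi_\al\jb D^{-1/2}f).
\end{gather*}
The same holds for the integral in \eqref{G}. The terms of $\cM a$ satisfy \eqref{T1}--\eqref{T4} with $\|a\|_{C^\rho}$ in place of $\|a\|_{X^\rho}$.
\end{lemma}
\begin{proof}
Consider
\[
\mathcal S=\int\prod_{j=1}^m\frac{\delta_hf_j}h\,g(\al+h)\,dh,
\]
where the $f_j$ have frequencies $M_1\ge\dots\ge M_m$. Either $g$ has frequency $M_0$, or $g=1$ and $m\ge2$. As a function of $h$, the product has frequencies at most $2mM_1$. So $\mathcal S=0$ unless $M_0\le4mM_1$. We claim that $\mathcal S$ obeys both bounds in the definition of admissibility, with $M_2\cdots M_m$ in place of $\mathsf w$.

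For $m=1$, $\mathcal S$ is a commutator with the Hilbert transform, and the claim is clear. Let $m\ge2$. On $|h|\ge1/M_2$, bound the first two quotients by $2\|f_j\|/|h|$ and the others by $CM_j\|f_j\|$. On $|h|\le1/M_2$, replace $\delta_hf_j/h$ by $f_j'$ for $j\ge2$. The error is $O(|h|M_j^2\|f_j\|)$, which is acceptable. We are left with
\[
f_2'\cdots f_m'\,\big(\mathsf H(f_1g)-f_1\mathsf Hg\big),
\]
where $\mathsf H$ is a truncated Hilbert transform. It is uniformly bounded on $L^2$. It is also bounded on $L^\infty$ for functions of one dyadic frequency, and for functions of frequency $\lesssim mM_2$. A dyadic piece of the output involves only one such part of $f_1g$. This proves the claim.

Each operator in the statement is a series of integrals $\mathcal S$ in which $g$ is $1$ or the derivative of an input. For the last two, note that $P(f\bar\xi_\al)=-[f,P]\bar\xi_\al$. By the claim, each term is bounded by the product of all its frequencies divided by the largest. Passing to the input $\Dh\xi$ replaces each frequency of $\xi$ in the numerator by its square root, and the result is $\lesssim\mathsf w$.

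For $\cK f$ the bound is $M_1^{-1/2}M_0\prod_{j\ge2}M_j^{1/2}$, with $M_0\lesssim mM_1$. This leaves room for the extra half derivative, on the output or on $f$. In $P(f\bar\xi_\al)$ the frequency of $f$ dominates, so the weight $\jb D^{1/2}$ can be moved onto $f$.

In $\cM a$, the only term not yet covered is $\cK(a\bar\xi_\al)$. Write it as $\cK\jb D^{1/2}$ applied to $\jb D^{-1/2}(a\bar\xi_\al)$, and use the usual product rules in Sobolev and H\"older spaces.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AIT} A. Ai, M. Ifrim and D. Tataru, \emph{Two dimensional gravity waves at low regularity II: Global solutions}, Ann. Inst. H. Poincar\'e C 39 (2022); arXiv:2009.11513.
\bibitem{AD} T. Alazard and J.-M. Delort, \emph{Global solutions and asymptotic behavior for two dimensional gravity water waves}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015); arXiv:1305.4090.
\bibitem{DIP} Y. Deng, A. D. Ionescu and F. Pusateri, \emph{On the wave turbulence theory of 2D gravity waves, I: deterministic energy estimates}, preprint (2022).
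\bibitem{DGK} T. D. Drivas, D. Glukhovskiy and B. Khesin, \emph{Pensive billiards, point vortices, and the silver ratio}, arXiv:2408.03279.
\bibitem{IT} M. Ifrim and D. Tataru, \emph{Two dimensional water waves in holomorphic coordinates II: global solutions}, Bull. Soc. Math. France 144 (2016); arXiv:1404.7583.
\bibitem{IP} A. D. Ionescu and F. Pusateri, \emph{Global solutions for the gravity water waves system in 2d}, Invent. Math. 199 (2015); arXiv:1303.5357.
\bibitem{KW} B. Khesin and H. Wang, \emph{The golden ratio and hydrodynamics}, arXiv:2104.02225.
\bibitem{SSW} L. Su, Q. Su and S. Wang, \emph{Global regularity for 2D gravity water waves with two retreating point vortices}, arXiv:2609.01250.
\bibitem{Su20} Q. Su, \emph{Long time behavior of 2D water waves with point vortices}, Comm. Math. Phys. 380 (2020); arXiv:1812.00540.
\bibitem{Su23} Q. Su, \emph{On the transition of the Rayleigh--Taylor instability in 2d water waves}, arXiv:2007.13849.
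\bibitem{SW} Q. Su and S. Wang, \emph{A new structure for the 2D water wave equation: energy stability and global well-posedness}, arXiv:2503.22142.
\bibitem{Wu97} S. Wu, \emph{Well-posedness in Sobolev spaces of the full water wave problem in 2-D}, Invent. Math. 130 (1997), 39--72.
\bibitem{Wu09} S. Wu, \emph{Almost global wellposedness of the 2-D full water wave problem}, Invent. Math. 177 (2009), 45--135.
\end{thebibliography}

\end{document}
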